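# Invariance principle for multifractional processes in the whole Hurst range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Marty proved an invariance principle with a multifractional Gaussian limit for continuous Hurst functions with values in $(1/2,1)$. We determine the continuous Hurst functions $h$ with values in $(0,1)$ for which it holds. For nondegenerate fields, the necessary and sufficient condition is the convergence of an explicit Haar energy of the sampled function. The field need not be Gaussian, and the convergence is functional. Hölder continuity of order greater than $1/2-h(t)$ near each $t$ is sufficient, and we find the exact logarithmic threshold at the critical order. Continuity alone stops being sufficient as soon as $h$ may take the value $1/2$.

*AMS subject classifications.* 60F17; 60G15; 60G22

*Keywords:* Invariance principle; Multifractional process; Antipersistence; Long-range dependence; Haar basis

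## 1. Introduction

For every $H\in(0,1)$, fractional Brownian motion of index $H$ is the scaling limit of the partial sums of many stationary sequences [5]. These sequences are long-range dependent when $H>1/2$ and antipersistent when $H<1/2$. Multifractional processes [1, 13] replace $H$ by a function $h$ of time. Cohen and Marty obtained the following invariance principle for them.

**Theorem 1 ([4], Theorem 2).** *Let $h$ be continuous with values in $[a,b]\subset(1/2,1)$. Let $\{X_n(H)\}$ be a centered Gaussian field such that, uniformly in $H,H'\in[a,b]$:*

- *(i) for every $M$, $\mathbb E[X_j(H)X_k(H')]$ is bounded on $\{|j-k|\le M\}$;*
- *(ii) $(j-k)^{2-H-H'}\mathbb E[X_j(H)X_k(H')]\to R(H,H')$ as $j-k\to\infty$, where $R$ is continuous and positive.*

*Then the finite-dimensional distributions of*
$$\sum_{n=1}^{\lfloor Nt\rfloor}N^{-h(n/N)}X_n(h(n/N))\tag{1}$$
*converge to those of a centered Gaussian process with covariance $\int_0^t\int_0^sK(\theta,\theta';h(\theta),h(\theta'))\,d\theta'\,d\theta$. Here $K(\theta,\theta';H,H')=K(\theta',\theta;H',H)=R(H,H')(\theta-\theta')^{H+H'-2}$ for $\theta>\theta'$.*

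Marty [10, 11] extended this theorem to nonlinear functionals of Gaussian fields, with Hermite-type limits, again in the long-range regime. Leipus and Surgailis [9] studied linear processes with a varying positive memory parameter under a single normalization. For $(0,1)$-valued Hölder functions $h$, Sly [14] constructed directly a Gaussian process, integrated fractional white noise, which is our limit in the model of Section 6.1. To our knowledge the condition $\beta+\min h>1/2$ on the Hölder exponent $\beta$ originates there. We know of no general limit theorem for (1) when $h$ reaches $1/2$, where the kernel $K$ ceases to be integrable.

This paper treats the whole range. For a function $g$ put
$$c_I(g)=\frac1{|I|}\Big(\int_{I^-}|I|^{g(\theta)}d\theta-\int_{I^+}|I|^{g(\theta)}d\theta\Big),\qquad \mathcal E(g)=\sum_Ic_I(g)^2,$$
where $I$ runs over the dyadic intervals and $I^-,I^+$ are the two halves of $I$. Let $h^N(\theta)=h(\lceil N\theta\rceil/N)$. We prove that the invariance principle holds if
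$$\lim_{N\to\infty}\mathcal E(h^N)=\mathcal E(h)<\infty,\tag{E}$$
and, for nondegenerate fields, only if (E) holds. Condition (E) does not involve the field. It is automatic when $\min h>1/2$, and our theorem contains Theorem 1.

Several ingredients are classical. Haar and Schauder expansions of fractional processes appear in [3], and the frame bound in Lemma 3 is standard in wavelet theory [12]. Freezing the Hurst index on small intervals is used in [8], and the dyadic telescoping is that of sewing arguments [7]. The new steps are Lemmas 1 and 4, which reduce the problem to the energy $\mathcal E$, and the converse theorem.

Section 2 contains the estimates, and Section 3 the main result. Section 4 turns (E) into sharp regularity conditions. Section 5 shows that the limit is multifractional, and Section 6 gives examples. Two Fourier lemmas are proved in the Appendix.

*Notation*

- We fix an integer $T\ge1$ and $0<a\le b<1$. The function $h:[0,T]\to[a,b]$ is continuous. Results on $[0,\infty)$ follow by varying $T$.
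- For $k\ge0$, $\mathcal D_k$ is the set of intervals $(m2^{-k},(m+1)2^{-k}]\subset(0,T]$. We write $\epsilon_I=1_{I^-}-1_{I^+}$. The mean and variance for the uniform law on $I$ are $\langle\cdot\rangle_I$ and $\mathrm{Var}_I$.
- We put $\mathcal E_j(g)=\sum_{k\ge j}\sum_{I\in\mathcal D_k}c_I(g)^2$, so that $\mathcal E=\mathcal E_0$, and $\omega_j(g)=\max_{I\in\mathcal D_j}\mathrm{osc}_Ig$.
- Step functions have finitely many pieces and bounded support. Constants $C,c>0$ never depend on $N$.

## 2. Some preliminaries on the energy and on regular fields

### 2.1. The energy

Since $h^N\to h$ uniformly, we have $c_I(h^N)\to c_I(h)$ and $\lim_j\limsup_N\omega_j(h^N)=0$. In particular, (E) is equivalent to
$$\lim_{j\to\infty}\limsup_{N\to\infty}\mathcal E_j(h^N)=0.\tag{2}$$

Let $m_k$ be the measure with density $2^k$ on $\bigcup_{I\in\mathcal D_k}I\times I$. Both its marginals are Lebesgue measure on $(0,T]$. Given $g$, define functions of $(\theta,\theta')$ by
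$$\sigma=\tfrac12-\min(g(\theta),g(\theta')),\qquad \Delta_k=2^k\big(2^{-kg(\theta)}-2^{-kg(\theta')}\big)^2.$$
With $\sigma_\pm=\max(\pm\sigma,0)$, set
$$v_k(g)=\frac12\int\Delta_k\,dm_k=\sum_{I\in\mathcal D_k}\mathrm{Var}_I(|I|^g),\qquad \mathcal F(g)=\sum_{k\ge1}\int\sigma_+\Delta_k\,dm_k.$$

**Lemma 1.** *Let $g:(0,T]\to[a,b]$ be a step function. Then $\mathcal E_j(g)\le\sum_{k\ge j}v_k(g)<\infty$, and*
$$\mathcal F(g)\le C(1+\mathcal E(g)),\tag{3}$$
*where $C$ depends only on $T$. If $g\ge1/2$, then moreover*
$$\mathcal E_j(g)\le v_j(g)+\sum_{k>j}\frac{2v_k(g)}k,\qquad \mathcal E_j(g)\le v_j(g)+2\int_{\{g>1/2\}}2^{-j(g-1/2)}d\theta.\tag{4}$$

**Proof.** We have $v_k=O(4^{-ka})$, because only boundedly many $I\in\mathcal D_k$ contain a jump of $g$. The identity
$$\mathrm{Var}_I\,u=\langle\epsilon_Iu\rangle_I^2+\tfrac12(\mathrm{Var}_{I^-}u+\mathrm{Var}_{I^+}u),$$
applied to $u=|I|^g$, gives $v_k=\sum_{I\in\mathcal D_k}c_I^2+\frac12\int\Delta_k\,dm_{k+1}$. This proves the first claim. Summing over $k\ge j$ gives
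$$\mathcal E_j=v_j+\frac12\sum_{k>j}\int(\Delta_k-\Delta_{k-1})\,dm_k.\tag{5}$$

Write $\Delta_k=4^{k\sigma}(1-2^{-k\delta})^2$ with $\delta=|g(\theta)-g(\theta')|$. The function $k\mapsto1-2^{-k\delta}$ is nondecreasing and concave, so
$$(1-1/k)^2\,4^{-\sigma}\Delta_k\le\Delta_{k-1}\le4^{-\sigma}\Delta_k.\tag{6}$$
As $|\sigma|\le1/2$, the right inequality yields
$$\Delta_k-\Delta_{k-1}\ge\sigma_+\Delta_k-2\sigma_-4^{-k\sigma_-}.$$
Let $\tau=(g-1/2)_+$. Then $\sigma_-$ equals $\tau(\theta)$ or $\tau(\theta')$, and hence
$$\sum_{k\ge1}\int\sigma_-4^{-k\sigma_-}dm_k\le2\int_0^T\sum_{k\ge1}\tau4^{-k\tau}d\theta\le 2T.$$
Since $v_0=0$, (5) with $j=0$ gives (3).

Suppose $g\ge1/2$. Then $\sigma\le0$, and the left inequality of (6) gives the first bound in (4). Also $\Delta_k=(2^{-k\tau(\theta)}-2^{-k\tau(\theta')})^2$. Thus $\Delta_k-\Delta_{k-1}\le2w_k(\theta)+2w_k(\theta')$, where $w_k=2^{-(k-1)\tau}-2^{-k\tau}$. Summing over $k>j$ gives the second bound. $\square$

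### 2.2. Regular fields

For a step function $\phi$ put $\widehat\phi(\xi)=\int e^{i\theta\xi}\phi(\theta)d\theta$ and
$$F_H\phi=|\xi|^{1/2-H}\widehat\phi\in L^2(\mathbb R).$$
Let $\phi_n$ be the mean of $\phi$ on the cell $((n-1)/N,n/N]$, and let $\Pi_N\phi$ equal $\phi_n$ on that cell.

Let $\Lambda\subset(0,1)$ be a compact interval. A field $V$ with values in a complex Hilbert space is *regular on $\Lambda$* if $V(\phi,H)=U_HF_H\phi$, where the $U_H$ are bounded operators on $L^2(\mathbb R)$ and $H\mapsto U_H$ is $C^2$ in operator norm. We write
$$V(J,H)=V(1_J,H),\qquad \psi_{I,H}=|I|^{-H}F_H\epsilon_I,\qquad Z_I(H)=U_H\psi_{I,H}.$$
In this subsection, constants depend only on $\Lambda$, $a$, $T$ and the $C^2$ norm of $U$.

**Lemma 2.** *There are operators $P_H^N:L^2(\mathbb R)\to L^2(-\pi,\pi)$, whose $C^2$ norms in $H\in\Lambda$ are bounded uniformly in $N$, such that*
$$P^N_HF_H\phi(x)=N^{-H}|x|^{1/2-H}\sum_n\phi_ne^{inx},\qquad F_H\Pi_N\phi=(P^N_{1-H})^*P^N_HF_H\phi.\tag{7}$$

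**Lemma 3.** *Let $V$ be regular on $\Lambda$. For every interval $J\subset(0,T]$, the map $H\mapsto|J|^{-H}V(J,H)$ and its derivative are bounded by $C$. For real $(\lambda_I)\in\ell^2$ and $H,H_I,H_I'\in\Lambda$,*
$$\Big\|\sum\lambda_IZ_I(H_I)\Big\|^2\le C\sum\lambda_I^2,\qquad \Big\|\sum\lambda_I\big(Z_I(H_I)-Z_I(H_I')\big)\Big\|^2\le C\sum\lambda_I^2|H_I-H_I'|^2,\tag{8}$$
$$\sum\lambda_I^2\le C\Big\|\sum\lambda_I\psi_{I,H}\Big\|^2.\tag{9}$$

For a field $V$ and a function $g$, define the Riemann sums
$$M_Q=\langle V(Q,g(\cdot))\rangle_Q,\qquad A_j(J)=\sum_{Q\in\mathcal D_j,\,Q\subset J}M_Q.\tag{10}$$
If $g$ is a step function, equal to $g_i$ on $J_i$, put $A_\infty(J)=\sum_iV(J\cap J_i,g_i)$.

**Lemma 4.** *Let $V$ be regular on $\Lambda\subset[a,b]$, let $g:(0,T]\to\Lambda$ be a step function, and put*
$$\eta_j^2=(\omega_j(g)+1/j)(1+\mathcal E(g)).$$
*There are numbers $H_I\in[\min_Ig,\max_Ig]$ and $d_I\ge0$, depending only on $g$, such that for $1\le j<l\le\infty$ and all intervals $J\subset(0,T]$,*
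$$\Big\|A_l(J)-A_j(J)-\sum_{j\le k<l}\ \sum_{I\in\mathcal D_k,\,I\subset J}c_I(g)Z_I(H_I)\Big\|\le C\eta_j,\tag{11}$$
$$\|A_\infty(J)\|^2\le C\Big(|J|^{2a}+\sum_{I\subset J}d_I^2\Big),\qquad \sum_{k\ge j}\sum_{I\in\mathcal D_k}d_I^2\le\mathcal E_j(g)+C\eta_j^2.\tag{12}$$

**Proof.** Put $Y_I=M_{I^-}+M_{I^+}-M_I$. A direct computation gives $Y_I=\langle\epsilon_I|I|^gZ_I(g)\rangle_I$. Let $\partial_kJ$ be the set of those $Q\in\mathcal D_k$ contained in $J$ whose parent is not contained in $J$. It has at most two elements. For finite $l$,
$$A_l(J)-A_j(J)=\sum_{j\le k<l}\ \sum_{I\in\mathcal D_k,\,I\subset J}Y_I+\sum_{j<k\le l}\ \sum_{Q\in\partial_kJ}M_Q.\tag{13}$$
By Lemma 3, $\|M_Q\|\le C|Q|^a$. Moreover $A_l(J)\to A_\infty(J)$, since $M_Q=A_\infty(Q)$ unless $Q$ contains a jump of $g$.

Let $H_I$ be the point of $[\min_Ig,\max_Ig]$ closest to $1/2$. Fix $I\in\mathcal D_k$ with $k\ge1$, and put $r=|I|$ and $\Psi(H)=r^H(Z_I(H)-Z_I(H_I))$. Then $Y_I-c_IZ_I(H_I)$ is one half of the mean of $\Psi(g(\theta))-\Psi(g(\theta'))$ over $I^-\times I^+$.

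Let $H\le H'$ be the two values $g(\theta),g(\theta')$ in increasing order. We have
$$\Psi(H)-\Psi(H')=(r^H-r^{H'})(Z_I(H)-Z_I(H_I))+r^{H'}(Z_I(H)-Z_I(H')),$$
$$|H-H_I|\le\min(\omega_k(g),|\sigma|),\qquad r^{H'}(H'-H)\le\frac{r^H-r^{H'}}{k\log2}.$$
Parametrize all the squares $I^-\times I^+$ by $(0,1)^2$, apply the second bound of (8) for each value of the parameter, and use Jensen's inequality. For every finite family of dyadic intervals of length at most $1/2$, this gives
$$\Big\|\sum_I\big(Y_I-c_IZ_I(H_I)\big)\Big\|^2\le C\sum_I\rho_I^2,\qquad \rho_I^2=\int_{I\times I}\Big(\min(\omega_k(g),|\sigma|)+\frac1k\Big)^2\Delta_k\,dm_k.$$

Where $\sigma\le1/k$, the integrand is at most $(|\sigma|+1/k)^24^{k\sigma}\le C/k^2$. Where $\sigma>1/k$, it is at most $2(\omega_k(g)+1/k)\sigma\Delta_k$. By (3),
$$\sum_{k\ge j}\sum_{I\in\mathcal D_k}\rho_I^2\le C/j+2(\omega_j(g)+1/j)\mathcal F(g)\le C\eta_j^2.$$
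The last sum in (13) has norm at most $C2^{-ja}\le C\eta_j$, so (11) follows.

Put $d_I^2=c_I^2+\rho_I^2$, with $d_I=0$ on $\mathcal D_0$. By (8) and the definitions,
$$\Big\|\sum_IY_I\Big\|^2\le C\sum_Id_I^2,\qquad d_I\le Ck\,|I|^{\min_Ig}\,\mathrm{osc}_Ig\quad(I\in\mathcal D_k).\tag{14}$$
Take $j=1$ in (13). The term $A_1(J)$ and the boundary sum involve only intervals contained in $J$, so their norms are at most $C|J|^a$. This proves (12). $\square$

## 3. The main result

Let $\{X_n(H):n\ge1,\ H\in[a,b]\}$ be a real, centered, square integrable field. For step functions $\phi$ supported in $[0,T]$, put
$$W^N(\phi,H)=N^{-H}\sum_n\phi_nX_n(H),\qquad W^N(t,H)=W^N(1_{(0,t]},H).$$
We study the linear interpolation of (1), namely
$$S_h^N(t)=\int_0^tN^{1-h^N(\theta)}X_{\lceil N\theta\rceil}(h^N(\theta))\,d\theta.$$
Under Assumption (B) below it differs from (1) by $O(N^{-a})$ in $L^2$. The increment of a process over an interval $J$ is denoted by $S^N_h(J)$, $W(J,H)$, and so on.

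Fix $H_0\in(1/2,1)$, and put $\Lambda_1=[a,b]\cap(0,H_0]$ and $\Lambda_2=[a,b]\cap[H_0,1)$. Either set may be empty.

- **Assumption (A)** The finite-dimensional distributions of $\{W^N(t,H)\}_{t,H}$ converge to those of a field $W$.
- **Assumption (B)** On $\Lambda_2$, conditions (i) and (ii) of Theorem 1 hold. On $\Lambda_1$,
$$X_n(H)=G_H\big(x\mapsto e^{inx}|x|^{1/2-H}\big),$$
where the $G_H:L^2(-\pi,\pi)\to L^2(\Omega;\mathbb C)$ are bounded operators and $H\mapsto G_H$ is $C^2$ in operator norm.
- **Assumption (C)** For some $p>\max(2,1/a)$, we have $\|Y\|_p\le C\|Y\|_2$ for all $Y$ in the linear span of $X$.
- **Assumption (D)** There is a bounded function $f$ with $\inf_{x,H}f(x;H,H)>0$ such that, for $H,H'\in\Lambda_1$,
$$\mathbb E[X_j(H)X_k(H')]=\int_{-\pi}^\pi e^{i(j-k)x}|x|^{1-H-H'}f(x;H,H')\,dx.$$

Assumption (A) is the invariance principle for constant indices. On $\Lambda_1$, Assumption (B) says that $X(H)$ is a fractional integral or derivative of a weakly correlated sequence that depends smoothly on $H$. Section 6.3 shows that continuity in $H$ would not suffice. Assumption (C) holds for all Gaussian fields. Assumption (D) expresses nondegeneracy and is needed only for the converse.

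We write $A_j^N$ for the sums (10) built from $(W^N,h^N)$, so that $A^N_\infty=S_h^N$. From now on, $A_j$ denotes the sums built from $(W,h)$.

**Theorem 2.** *Assume (A) and (B).*

1. *If $\sup_N\mathcal E(h^N)<\infty$, then for every $t$ the following limit exists in $L^2$:*
$$\widetilde S_h(t)=\lim_{j\to\infty}\sum_{Q\in\mathcal D_j,\,Q\subset(0,t]}\frac1{|Q|}\int_QW(Q,h(\theta))\,d\theta.$$
2. *If (E) holds, the finite-dimensional distributions of $(W^N,S_h^N)$ converge to those of $(W,\widetilde S_h)$.*
3. *If (E) and (C) hold, then $\widetilde S_h$ has a continuous version and $S^N_h\to\widetilde S_h$ in law in $C([0,T])$.*

**Theorem 3.** *Assume (A)–(D). Then, for all $N$,*
$$c\,(1+\mathcal E(h^N))\le1+\sup_{t\le T}\mathbb E[S_h^N(t)^2]\le C(1+\mathcal E(h^N)).\tag{15}$$
*The sequence $S^N_h(t)$ is bounded in probability for every $t$ if and only if $\sup_N\mathcal E(h^N)<\infty$. In that case, the finite-dimensional distributions of $S_h^N$ converge to those of $\widetilde S_h$ if and only if (E) holds.*

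Both theorems, with the same proofs, hold along any subsequence of values of $N$.

To recover Theorem 1, take $H_0<a$. Assumption (A) is then Theorem 3 of [4], and (2) follows from $|c_I(h^N)|\le|I|^a$. Step 1 below identifies the covariance.

**Proof of Theorem 2.** *Step 1: indices in $\Lambda_2$.* Put
$$K_N(\theta,\theta';H,H')=N^{2-H-H'}\mathbb E[X_{\lceil N\theta\rceil}(H)X_{\lceil N\theta'\rceil}(H')].$$
Conditions (i) and (ii) give $|\mathbb E[X_j(H)X_k(H')]|\le C(1+|j-k|)^{H+H'-2}$. Hence $|K_N|\le C|\theta-\theta'|^{2a_2-2}$, where $a_2=\min\Lambda_2>1/2$. For $\theta\ne\theta'$, they also give $K_N\to K$ uniformly in $H,H'\in\Lambda_2$.

For a $\Lambda_2$-valued step function $g$, let $\Sigma_g^N$ be the sum $A_\infty$ built from $(W^N,g)$. Then
$$\mathbb E[\Sigma^N_g(J)\Sigma^N_{g'}(J')]=\int_J\int_{J'}K_N(\theta,\theta';g(\theta),g'(\theta'))\,d\theta'\,d\theta.$$
In particular $\|\Sigma_g^N(J)\|_2\le C|J|^a$. Define
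$$\chi(\delta)=\limsup_N\ \sup\big\{\|\Sigma^N_g(J)-\Sigma^N_{g'}(J)\|_2:\ \|g-g'\|_\infty\le\delta,\ J\subset(0,T]\big\}.$$
By dominated convergence, $\chi(\delta)^2$ is at most twice the integral over $(0,T]^2$ of the $\delta$-oscillation of $K$ in $H$, taken uniformly in $H'$. Therefore $\chi(\delta)\to0$ as $\delta\to0$.

Suppose that $h$ is $\Lambda_2$-valued. For $u\in(0,1)$, let $g_u$ equal $h^N(\inf Q+u|Q|)$ on each $Q\in\mathcal D_j$. Let $J_j$ be the union of the intervals of $\mathcal D_j$ contained in $J$. Then $A_j^N(J)=\int_0^1\Sigma^N_{g_u}(J_j)\,du$, and so
$$\limsup_N\|S_h^N(J)-A_j^N(J)\|_2\le\chi(\omega_j(h)+1/j)+C2^{-ja}.\tag{16}$$

*Step 2: general $h$.* By (B) and (7), $W^N(\phi,H)=G_HP_H^NF_H\phi$ on $\Lambda_1$. Thus $W^N$ is regular on $\Lambda_1$, uniformly in $N$.

If $H_0\in[a,b]$, every function $\Phi$ of the index satisfies
$$\Phi(H)=\Phi(H\wedge H_0)+\Phi(H\vee H_0)-\Phi(H_0).$$
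Hence $A^N_l$ is a signed sum of three terms. Lemma 4 applies to the first, with $g^N=h^N\wedge H_0$, and Step 1 applies to the other two. If $H_0\notin[a,b]$, one of these two tools applies directly to $h$. Since $|c_I(h^N)-c_I(g^N)|\le|I|^{H_0}$ and $\sum_I|I|^{2H_0}<\infty$, the sequences $h^N$ and $g^N$ are interchangeable in (2) and in the boundedness of the energy.

Assume $\sup_N\mathcal E(h^N)<\infty$. By (8), (11) and (16), there are $r_j\to0$ such that, for $j<l\le\infty$,
$$\limsup_N\|A_l^N(J)-A_j^N(J)\|_2^2\le C\limsup_N\sum_{j\le k<l}\sum_{I\in\mathcal D_k}c_I(h^N)^2+r_j.\tag{17}$$

*Step 3: passage to the limit.* Lemma 3 and Step 1 show that $W^N(t,H)$ is bounded in $L^2$ and that
$$\lim_{\delta\to0}\limsup_N\sup_{|H-H'|\le\delta}\|W^N(t,H)-W^N(t,H')\|_2=0.$$
By Fatou's lemma, $W(t,\cdot)$ is continuous in $L^2$, so $A_j$ is well defined.

Replace $h^N$ and $h$ in (10) by one step function uniformly close to $h$. For fixed $j$, this changes $A_j^N$ and $A_j$ by an arbitrarily small amount in $L^2$ when $N$ is large. It also turns them into the same finite linear combination of values of $W^N$ and of $W$, respectively. Therefore (A) gives
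$$(W^N,A_1^N,A_2^N,\dots)\to(W,A_1,A_2,\dots)\tag{18}$$
in finite-dimensional distributions.

Fatou's lemma gives $\mathcal E(h)<\infty$. Applied to (17) with $l$ finite, it also gives
$$\|A_l(J)-A_j(J)\|_2^2\le C\mathcal E_j(h)+r_j.$$
This proves part 1. Under (E), (17) with $l=\infty$ and (2) yield $\lim_j\limsup_N\|S_h^N(J)-A_j^N(J)\|_2=0$. Together with (18), this proves part 2 by the standard approximation theorem ([2], Theorem 3.2).

*Step 4: tightness.* Take the numbers $d_I$ associated with $g^N$, or $d_I=0$ if $\Lambda_1$ is empty, and put
$$\mu_N(t)=t+\sum_Id_I^2\,\frac{|I\cap(0,t]|}{|I|}.$$
By (2) and (12), $\mu_N(T)$ is bounded and $\lim_j\limsup_N\sum_{k\ge j}\sum_{I\in\mathcal D_k}d_I^2=0$. Hence the increasing functions $\mu_N$ are equicontinuous. By (12), Step 1 and (C),
$$\mathbb E|S_h^N(t)-S_h^N(s)|^p\le C|\mu_N(t)-\mu_N(s)|^{\min(pa,\,p/2)}.$$
The exponent exceeds $1$. By Kolmogorov's criterion, the processes $S_h^N\circ\mu_N^{-1}$, extended as constants beyond $\mu_N(T)$, are tight. Composition with the equicontinuous functions $\mu_N$ preserves tightness. $\square$

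**Proof of Theorem 3.** The upper bound in (15) follows from (12) and Steps 1 and 2 above. By (D) and (7), for $H,H'\in\Lambda_1$,
$$\mathbb E[W^N(\phi,H)W^N(\phi',H')]=\int_{-\pi}^\pi f(x;H,H')\,P_H^NF_H\phi\;\overline{P_{H'}^NF_{H'}\phi'}\,dx.\tag{19}$$

*Step 1: a lower bound.* Let $0<\delta\le(H_0-1/2)/4$, to be fixed below. Choose $j_0\ge1$ with $\omega_{j_0}(h)\le\delta$, and take $N$ so large that $\|h^N-h\|_\infty\le\delta$.

Call $Q\in\mathcal D_{j_0}$ *rough* if $\inf_Qh\le1/2+2\delta$. On a rough interval, $h^N=g^N$. On the other intervals, $h^N\ge1/2+\delta$, so for $j\ge j_0$ they contribute at most $C_\delta4^{-j\delta}$ to $\mathcal E_j(h^N)$.

Fix a rough $Q$, a value $H$ of $h$ on $Q$, and $j\ge j_0$. With sums over the dyadic $I\subset Q$ such that $|I|\le2^{-j}$, put
$$z^2=\sum c_I(h^N)^2,\qquad F=\sum c_I(h^N)\psi_{I,H}.$$
We apply (8) and (11), with $g=g^N$, to two regular fields. Note that $|H_I-H|\le2\delta$ for $I\subset Q$.

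The first field is $W^N$. By (19), we obtain
$$\|P_H^NF\|\le C\|G_HP_H^NF\|_2\le C\|S_h^N(Q)-A_j^N(Q)\|_2+C(\delta z+\eta_j).$$

The second field is $V(\phi,H)=F_H(\phi-\Pi_N\phi)$, which is regular uniformly in $N$ by (7). It vanishes on indicators of cells. Also $\|V(J,H)\|\le CN^{-a}$ for every interval $J$, because $1_J-\Pi_N1_J$ is a bounded combination of at most four indicators of intervals of length at most $1/N$. The sums $A_\infty(Q)$ and $A_j(Q)$ built from $(V,g^N)$ therefore have norm at most $C2^jN^{-a}$. Hence
$$\|F-(P_{1-H}^N)^*P_H^NF\|\le C(\delta z+\eta_j+2^jN^{-a}).$$

By (9), these two bounds give
$$z\le C\|F\|\le C\|S_h^N(Q)-A_j^N(Q)\|_2+C(\delta z+\eta_j+2^jN^{-a}),$$
with $C$ independent of $\delta$. Fix $\delta$ with $C\delta\le1/2$, absorb the term in $z$, and sum over $Q$. For $j\ge j_0$ and large $N$,
$$\mathcal E_j(h^N)\le C\sum_{Q\text{ rough}}\|S_h^N(Q)-A_j^N(Q)\|_2^2+C\Big(\omega_j(h^N)+\frac1j\Big)(1+\mathcal E(h^N))+C4^jN^{-2a}.\tag{20}$$

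Choose $j$ such that $C(\omega_j(h^N)+1/j)\le1/2$ for large $N$. Since $\mathcal E(h^N)\le T2^j+\mathcal E_j(h^N)$ and $\|A_j^N(Q)\|_2\le C2^j$, we get
$$\mathcal E(h^N)\le C+C\sum_{Q\in\mathcal D_{j_0}}\|S_h^N(Q)\|_2^2.$$
This proves (15). By (C) and the Paley–Zygmund inequality, boundedness in probability and boundedness in $L^2$ are equivalent on the span of $X$. The second assertion follows.

*Step 2: asymptotic orthogonality.* Assume $\sup_N\mathcal E(h^N)<\infty$. Fix a rough $Q$ and $i\ge j_0$. We claim that
$$\lim_{j\to\infty}\limsup_N\big|\mathbb E\big[A_i^N(Q)\,(S_h^N(Q)-A_j^N(Q))\big]\big|=0.\tag{21}$$

Let $i\le m\le j$. In (11), replace $H_I$ by a single value of $h^N$ on each interval of $\mathcal D_m$. Up to an $L^2$ error $C(\eta_j+\omega_m(h^N))$, the variable $S_h^N(Q)-A_j^N(Q)$ becomes a sum of at most $2^m$ terms of the form $\sum c_IZ_I(H)$, with $|I|\le2^{-j}$. The variable $A_i^N(Q)$ is a sum of at most $2^i$ averages of variables $W^N(J,H')$.

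Let $\phi=\sum c_I|I|^{-H}\epsilon_I$ be a finite such sum, and put $\nu=\min(a,1-b)/2$. By (7),
$$|P^N_HF_H\phi|\,|P^N_{H'}F_{H'}1_J|=|P^N_{H+\nu}F_{H+\nu}\phi|\,|P^N_{H'-\nu}F_{H'-\nu}1_J|.$$
Moreover $F_{H+\nu}\phi=\sum c_I|I|^\nu\psi_{I,H+\nu}$ has norm at most $C2^{-j\nu}$, by Lemma 3 with $U_H=\mathrm{Id}$. So (19) and the Cauchy–Schwarz inequality give
$$|\mathbb E[W^N(\phi,H)W^N(J,H')]|\le C2^{-j\nu}.$$
This bound extends to infinite sums by (8). The expectation in (21) is thus at most $C_i(\eta_j+\omega_m(h^N)+2^{m-j\nu})$ in absolute value. Letting $N$, then $j$, then $m$ tend to infinity proves (21).

*Step 3: necessity of (E).* Suppose that the finite-dimensional distributions of $S_h^N$ converge to those of $\widetilde S_h$. By (C), second moments converge in this convergence and in (18). By (21),
$$\lim_N\mathbb E[A_i^N(Q)S_h^N(Q)]=\lim_j\mathbb E[A_i(Q)A_j(Q)]=\mathbb E[A_i(Q)\widetilde S_h(Q)].$$
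Expanding the square, we find
$$\lim_N\|S_h^N(Q)-A_i^N(Q)\|_2=\|\widetilde S_h(Q)-A_i(Q)\|_2,$$
which tends to $0$ as $i\to\infty$. Then (20) gives (2). The sufficiency of (E) is Theorem 2. $\square$

## 4. Admissible Hurst functions

For $a\le1/2$, consider the modulus condition
$$|h(t)-h(s)|\le C\,|t-s|^{1/2-a}\,\big(\log(e+1/|t-s|)\big)^{-\gamma}.\tag{22}$$
Put $\gamma_*=3/2$ if $a<1/2$, and $\gamma_*=1$ if $a=1/2$.

**Proposition 1.** *Condition (E) holds in each of the following cases.*

1. *Near every $t$ with $h(t)\le1/2$, the function $h$ is Hölder continuous of some order $\beta>1/2-h(t)$.*
2. *$a\le1/2$, and (22) holds with $\gamma>\gamma_*$.*
3. *$h\ge1/2$ and $\liminf_N|\{h^N=1/2\}|\ge|\{h=1/2\}|$. This inequality holds whenever the boundary of $\{h=1/2\}$ has measure zero.*

**Proof.** Let $h\ge a$ have modulus of continuity $\omega$, and put $n=\min(2^k,N)$. At most $Tn$ intervals of $\mathcal D_k$ carry a nonconstant $h^N$, and on each of them the oscillation is at most $\omega(2/n)$. Hence
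$$v_k(h^N)\le Ck^24^{-ka}\,n\,\omega(2/n)^2.\tag{23}$$

In case 2, the function $n\,\omega(2/n)^2$ is increasing up to a constant factor. Thus $v_k(h^N)\le Ck^{2-2\gamma}$ uniformly in $N$. Lemma 1 gives (2): use $\mathcal E_j\le\sum_{k\ge j}v_k$ when $a<1/2$, and the first bound in (4) when $a=1/2$.

In case 1, cover $[0,T]$ by finitely many relatively open intervals on each of which $h\ge a'$ and $h$ is $\beta$-Hölder, with $0\le\beta\le1/2$ and $a'+\beta>1/2$. For large $k$ and $N$, each $I\in\mathcal D_k$ lies, with its sample points, in one of them. Applying (23) on each interval of the cover shows that $v_k(h^N)$ decays geometrically in $k$, uniformly in large $N$.

In case 3, put $u_j=2^{-j(h-1/2)}$. The second bound in (4) gives
$$\limsup_N\mathcal E_j(h^N)\le v_j(h)+2\Big(\int_0^Tu_j\,d\theta-|\{h=1/2\}|\Big).$$
Here $v_j(h)$ is the squared $L^2$ distance from $u_j$ to its averages on $\mathcal D_j$. Since $u_j\to1_{\{h=1/2\}}$ in $L^2$, both terms tend to $0$. For the last statement, every interior point of $\{h=1/2\}$ belongs to $\{h^N=1/2\}$ for large $N$, and Fatou's lemma applies. $\square$

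The exponent $\gamma_*$ cannot be improved.

**Proposition 2.** *Let $a\le1/2$ and $a<b$. There is a function $h:[0,T]\to[a,b]$ satisfying (22) with $\gamma=\gamma_*$ such that, for every field satisfying (A)–(D), the finite-dimensional distributions of $S_h^N$ do not converge.*

**Proof.** *The case $a<1/2$.* Put $\alpha=1/2-a$, $k_m=2^{2^m}$ and $J_m=(2^{-m},2^{1-m}]$. Let $\tau_I$ be the tent function of height $1$ on $I$, and define
$$h=a+\varepsilon\sum_{m\ge1}\ \sum_{k_m\le k<k_{m+1}}2^{-k\alpha}k^{-3/2}\sum_{I\in\mathcal D_k,\,I\subset J_m}\tau_I.$$
Choose $\varepsilon>0$ so small that $h\le\min(b,a+\alpha/2)$. We have
$$|h(t)-h(s)|\le C\sum_k2^{-k\alpha}k^{-3/2}\min(1,2^k|t-s|),$$
which gives (22) with $\gamma=3/2$.

Let $k_m\le k<k_{m+1}=k_m^2$ and $I\in\mathcal D_k$ with $I\subset J_m$. On $I$, the function $h$ is the sum of $\varepsilon2^{-k\alpha}k^{-3/2}\tau_I$, an affine function and an $|I|/2$-periodic function. The last two are orthogonal on $I$ to $\cos(2\pi(\theta-\inf I)/|I|)$, whereas $\tau_I$ is not. Hence $\mathrm{Var}_Ih\ge c\,4^{-k\alpha}k^{-3}$.

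On $J_m$ we also have $k(h-a)\le Ck_m^22^{-k_m\alpha}\le C$. Therefore $\mathrm{Var}_I(|I|^h)\ge c\,k^24^{-ka}\mathrm{Var}_Ih$, and $v_k(h)\ge c\,2^{-m}/k$. Since $\sigma\ge\alpha/2$,
$$\mathcal F(h)\ge c\sum_m2^{-m}\log k_m=\infty.$$
By Fatou's lemma and (3), $\mathcal E(h^N)\to\infty$. Theorem 3 applies.

*The case $a=1/2$.* Let $\mathcal N=\{2,4,8,\dots\}$, and let $O_n$ be the set of odd multiples of $2^{-n}$ in $(0,T)$. With $\varepsilon=b-1/2$, put
$$h(\theta)=\frac12+\varepsilon\sup_{n\in\mathcal N}\frac1n\big(1-8^n\,\mathrm{dist}(\theta,O_n)\big)_+.$$
Since $n^{-1}\min(1,8^nr)\le C/\log(e+1/r)$, condition (22) holds with $\gamma=1$. By (4) with $j=0$, $\mathcal E(h^N)\le2T$, so $\widetilde S_h$ exists.

The set $\{h>1/2\}$ is the union over $n\in\mathcal N$ of the sets $B_n=\{\mathrm{dist}(\cdot,O_n)<8^{-n}\}$. Consider the grid $2^{-q}\mathbb Z$. If $n>q$, then $B_n$ contains no grid point. If $n\le q$, then $B_n\setminus O_n$ contains at most $T2^q4^{-n}$ grid points.

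Take $n\in\mathcal N$ with $n\ge4$, and $q=n-1$. Of the $T2^{q-1}$ points of $O_q$, at most $T2^q/15$ satisfy $h>1/2$. For each remaining point $\theta$, let $I=(\theta-2^{-q},\theta]$. With $N=2^n$, we have $h^N\ge1/2+\varepsilon/n$ on $I^-$ and $h^N=1/2$ on $I^+$. Thus $|c_I(h^N)|\ge c\,2^{-q/2}$ and $\mathcal E_q(h^N)\ge c$. Condition (E) fails, so $S_h^N$ does not converge to $\widetilde S_h$.

Now take $N=2^q$ with the same values of $q$. The sets $O_{n'}$ with $n'\in\mathcal N$ and $n'\le q$ contain $O(2^{n/2})=o(N)$ points in all. For fixed $n_0$, the set $\bigcup_{n'\le n_0}B_{n'}$ is a finite union of intervals. The count above therefore gives, along this subsequence,
$$\limsup|\{h^N>1/2\}|\le|\{h>1/2\}|+T\sum_{n'>n_0}4^{-n'}.$$
Let $n_0\to\infty$. The proof of case 3 of Proposition 1 shows that (E) holds along this subsequence, so $S_h^N\to\widetilde S_h$ along it. Hence the full sequence has no limit. $\square$

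In the second example $\mathcal E(h)$ is finite. Finiteness of $\mathcal E(h)$ therefore cannot replace (E).

## 5. Local behavior of the limit process

**Proposition 3.** *Assume (A), (B) and (E). Let $t<T$ and $H=h(t)<H_0$. Suppose that $h$ is $\beta$-Hölder near $t$, with $\beta>\max(0,1/2-H)$. Then, for $J=(t,t+\varepsilon]$ and small $\varepsilon$,*
$$\|\widetilde S_h(J)-W(J,H)\|_2\le C\varepsilon^{H+\beta}\log(1/\varepsilon).$$
*In particular, if $W(\cdot,H)$ is $H$-self-similar with stationary increments, the finite-dimensional distributions of $\varepsilon^{-H}(\widetilde S_h(t+\varepsilon u)-\widetilde S_h(t))$, $u\ge0$, converge to those of $W(\cdot,H)$.*

**Proof.** Let $H'=\inf_Jh$, so that $H-C\varepsilon^\beta\le H'\le H$. Write (13) with $j=1$ for $(W^N,g^N)$ and for $W^N$ with the constant index $H$. For the constant index, all the $Y_I$ vanish. Subtract the two identities and let $N\to\infty$ with $l$ fixed. By (14) and Lemma 3, the limit superior of the norm of the difference is at most
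$$C\Big(\sum_{2^{-k}\le\varepsilon}\varepsilon2^kk^24^{-k(H'+\beta)}\Big)^{1/2}+C\varepsilon^\beta\sum_{2^{-k}\le\varepsilon}k2^{-kH'}\le C\varepsilon^{H'+\beta}\log(1/\varepsilon).$$
Also $\varepsilon^{H'}\le C\varepsilon^H$. Apply Fatou's lemma and let $l\to\infty$. The sums $A_l(J)$ converge to $\widetilde S_h(J)$, because $A_l(J)$ differs from $A_l((0,t+\varepsilon])-A_l((0,t])$ by at most one term $M_Q$. For the constant index they converge to $W(J,H)$. $\square$

## 6. Examples

In this section $H_0>b$, so that $\Lambda_1=[a,b]$.

### 6.1. Fractional white noise model

Let $\mathcal I:L^2(\mathbb R)\to L^2(\Omega;\mathbb C)$ be the Wiener integral with respect to the Fourier transform of a real white noise, normalized to be an isometry. Put
$$W(t,H)=C(H)^{-1}\mathcal I(F_H1_{(0,t]}),\qquad C(H)=\|F_H1_{(0,1]}\|,$$
and $X_n(H)=W(n,H)-W(n-1,H)$. Each $W(\cdot,H)$ is a standard fractional Brownian motion. This is the model of [4], Section 6.1.

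Assumption (A) follows from self-similarity, and (C) from Gaussianity. By (7) with $N=1$, (B) holds with $G_H=C(H)^{-1}\mathcal I(P^1_{1-H})^*$. With the functions $p_m$ of the Appendix, (D) holds with
$$f(x;H,H')=\frac1{C(H)C(H')}\sum_m\overline{p_m(x,1-H)}\,p_m(x,1-H'),$$
since $|p_0|\ge2/\pi$. The invariance principle therefore holds exactly under (E).

The integrands of $A_j((0,t])$ converge in $L^2(\mathbb R)$ by Theorem 2, and they converge pointwise for $\xi\ne0$. This identifies the limit:
$$\widetilde S_h(t)=\mathcal I\Big(\xi\mapsto\int_0^te^{i\theta\xi}\,\frac{|\xi|^{1/2-h(\theta)}}{C(h(\theta))}\,d\theta\Big).$$
Up to normalization, this is integrated fractional white noise [14].

### 6.2. Fractional ARIMA model and non-Gaussian limits

Let $\zeta_n=\int e^{inx}Z(dx)$, $n\in\mathbb Z$, be a real centered stationary sequence whose spectral density lies between two positive multiples of $|x|^{1-2H_*}$, where $H_*\in(0,1)$. Assume that the variables $N^{-H_*}\sum_n\phi_n\zeta_n$ converge jointly in law for real step functions $\phi$ on $\mathbb R$. Define
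$$X_n(H)=\int_{-\pi}^\pi e^{inx}(1-e^{-ix})^{H_*-H}Z(dx).$$

The function $q(x)=(1-e^{-ix})/|x|$ has a bounded logarithm. Hence (B) holds with
$$G_HF=\int F(x)\,q(x)^{H_*-H}|x|^{H_*-1/2}Z(dx),$$
and (D) holds as well.

To check (A), use (7), the substitution $x=\xi/N$, and the bound $|N^{-1}\sum_n\phi_ne^{in\xi/N}|\le C_\phi/(1+|\xi|)$ for $|\xi|\le\pi N$. Dominated convergence gives
$$\limsup_N\Big\|W^N(t,H)-N^{-H_*}\sum_n\phi_n\zeta_n\Big\|_2\le C\big\|(i\,\mathrm{sgn}\,\xi)^{H_*-H}F_H1_{(0,t]}-F_{H_*}\phi\big\|.$$
The functions $F_{H_*}\phi$ are dense among the Hermitian functions of $L^2(\mathbb R)$, as one sees by approximating smooth functions by step functions. The right side can thus be made arbitrarily small, and (A) follows.

Two cases are of interest.

- If the $\zeta_n$ are i.i.d. with finite positive variance, then $H_*=1/2$ and $X(H)$ is the fractional ARIMA sequence of order $H-1/2$. Assumption (C) follows from the Marcinkiewicz–Zygmund inequality if $\zeta_0\in L^p$ for some $p>\max(2,1/a)$.
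- Let $\zeta_n$ be the $m$th Hermite polynomial, $m\ge2$, of a fractional Gaussian noise of index $H'$, with $H_*=1-m(1-H')>1/2$. Its spectral density is an $m$-fold convolution, comparable to $|x|^{1-2H_*}$. Its partial sums converge to a Hermite process [6, 15], and (C) follows from hypercontractivity. This gives non-Gaussian limits, with Hurst functions ranging over $(0,1)$.

### 6.3. A field that is only continuous in the index

Some smoothness in $H$ is needed in (B), although we do not claim that two derivatives are the minimum. Let $a<b<1/2$. Let $X^m,\widetilde X^m$, $m\ge1$, be independent copies of the centered Gaussian field having the covariance in (D) with $f=1$. Put
$$X_n(H)=\sum_mm^{-1}\big(\cos(2^mH)X_n^m(H)+\sin(2^mH)\widetilde X_n^m(H)\big).$$
This field satisfies (A), (C) and (D). It has the representation in (B) with $G_H$ continuous in norm.

Take $T=1$ and $h(\theta)=a+(b-a)\theta$. Then
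$$\mathbb E[S_h^N(1)^2]=\sum_mm^{-2}\int_{|\xi|\le\pi N}\Big|\frac1N\sum_{n=1}^Ne^{i(n\xi/N-2^mh(n/N))}|\xi|^{1/2-h(n/N)}\Big|^2d\xi.$$
When $|\xi-2^m(b-a)|\le1$ and $\xi\ge1$, the phases lie in an interval of length $1$, so the modulus is at least $\frac12\xi^{1/2-b}$. Since $\sum_mm^{-2}2^{m(1-2b)}=\infty$, the variance tends to infinity, although $h$ is affine.

## Appendix. Two Fourier lemmas

**Proof of Lemma 2.** Let $\kappa(y)=(e^{iy}-1)/(iy)$. For $x\in(-\pi,\pi)$ and $y=x+2\pi m$, put
$$p_m(x,H)=\kappa(y)\,|x/y|^{1/2-H},\qquad P_H^NF(x)=\sqrt N\sum_{m\in\mathbb Z}p_m(x,H)F(N(x+2\pi m)).$$
We have $|\kappa(y)|\le|x/y|\le1$, and $|x/y|\le1/(2|m|-1)$ for $m\ne0$. Therefore
$$|\partial_H^qp_m|\le|x/y|^{3/2-H}\,\big|\log|x/y|\big|^q.$$
Since $\max\Lambda<1$, the sum $\sum_m|\partial_H^qp_m|^2$ is bounded uniformly in $x$ and $H\in\Lambda$ for $q\le3$. The Cauchy–Schwarz inequality gives the claimed $C^2$ bound.

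The continuous, compactly supported function $s\mapsto\int_0^1\phi((s-u)/N)\,du$ equals $\phi_n$ at $s=n$. Its Fourier transform is $N\kappa(y)\widehat\phi(Ny)=O(y^{-2})$. Poisson summation gives the first identity in (7).

For the second identity, observe that
$$\widehat{\Pi_N\phi}(Ny)=N^{-1}\overline{\kappa(y)}\sum_n\phi_ne^{inx},\qquad (P^N_{1-H})^*G(Ny)=N^{-1/2}\,\overline{p_m(x,1-H)}\,G(x).$$
At the point $Ny$, both sides therefore equal $N^{-1/2-H}|y|^{1/2-H}\overline{\kappa(y)}\sum_n\phi_ne^{inx}$. $\square$

**Proof of Lemma 3.** With $y=|J|\xi$,
$$|J|^{-H}F_H1_J(\xi)=|J|^{1/2}e^{i\xi\inf J}|y|^{1/2-H}\kappa(y).$$
The map $H\mapsto|y|^{1/2-H}\kappa(y)$ is smooth with values in $L^2(\mathbb R)$. This gives the first assertion.

Similarly, $\psi_{I,H}(\xi)=|I|^{1/2}e^{i\xi\inf I}\psi_H(|I|\xi)$, where $\psi_H=F_H\epsilon_{(0,1]}$ and $|\widehat\epsilon_{(0,1]}(y)|\le C\min(|y|,1/|y|)$. Put $\nu=\frac14\min\Lambda$ and $w(y)=\min(|y|,1/|y|)^\nu$. For $q\le3$,
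$$|\partial_H^q\psi_H(y)|\le C\,w(y)(1+|y|)^{-1/2-\nu}.$$

Let $(\lambda_I)$ be finitely supported, and let $L_k(y)=\sum_m\lambda_{(m2^{-k},(m+1)2^{-k}]}e^{imy}$. Since $\sum_kw(2^{-k}\xi)^2\le C$, the Cauchy–Schwarz inequality in $k$ and Parseval's identity give
$$\Big\|\sum_I\lambda_I\partial_H^q\psi_{I,H}\Big\|^2\le C\sum_k\int_{\mathbb R}\frac{|L_k(y)|^2}{(1+|y|)^{1+2\nu}}\,dy\le C\sum_I\lambda_I^2.$$
By Leibniz's rule, $\|\sum\lambda_I\partial_H^qZ_I(H)\|^2\le C\sum\lambda_I^2$ for each fixed $H$ and $q\le2$.

For $q\le1$, write
$$\partial^qZ_I(H_I)=\partial^qZ_I(\min\Lambda)+\int_\Lambda1_{\{H<H_I\}}\,\partial^{q+1}Z_I(H)\,dH.$$
This extends the bound to indices $H_I$ that vary with $I$. The case $q=0$ is the first inequality in (8). The second follows from the case $q=1$ and
$$Z_I(H_I)-Z_I(H_I')=(H_I-H_I')\int_0^1\partial Z_I\big(H_I'+u(H_I-H_I')\big)\,du.$$

Finally, Plancherel's identity gives $\int\psi_{I,H}\overline{\psi_{I',1-H}}\,d\xi=2\pi1_{\{I=I'\}}$. Pair $\sum\lambda_I\psi_{I,H}$ with $\sum\lambda_I\psi_{I,1-H}$ and use the upper bound at the index $1-H$. This proves (9). All the inequalities extend to $\ell^2$ by continuity. $\square$
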